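\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmI}{Theorem I}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\Kac}{\mathbf{K}_{\rm ac}(A\mbox{-}\mathrm{Inj})}
\newcommand{\s}{\sharp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}

\begin{document}

\title{The injective Leavitt complex and its socle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
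Let $A$ be the radical square zero algebra of a finite quiver $Q$ without sinks.
H.~Li proved that the injective Leavitt complex compactly generates the homotopy
category of acyclic complexes of injective $A$-modules, and that its differential
graded endomorphism algebra is quasi-isomorphic to the Leavitt path algebra of $Q$.
We give a short, self-contained proof. The socle of a minimal acyclic complex is a
graded module over the Leavitt path algebra, and for the injective Leavitt complex
this module is free of rank one. Both statements follow by evaluating morphisms at
its generator.
\end{abstract}

\maketitle

Let $k$ be a field, $Q$ a finite quiver without sinks, and $A=kQ/J^2$, where $J$ is
the arrow ideal. Acyclic complexes of injective $A$-modules, with chain maps up to
homotopy, form Krause's stable derived category $\Kac$; see \cite{kr}. In \cite{li},
Li used pairs of paths in $Q$ to write down an object $\I$ of this category, the
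\emph{injective Leavitt complex}, and related it to the Leavitt path algebra $L_k(Q)$
of \cite{ap,amp}. We regard the $\Z$-graded algebra $L_k(Q)$ as a differential graded
(dg) algebra with zero differential.

Our purpose is to give an elementary proof of the main theorem of \cite{li}. Its two
parts are Theorems \ref{generator} and \ref{endo} below.

\begin{thmI}[Li]
With $Q$ and $A$ as above, the following hold.
\begin{enumerate}
\item The complex $\I$ is a compact generator of $\Kac$.
\item There is a quasi-isomorphism of dg algebras $L_k(Q)\to\End_A(\I)$.
\end{enumerate}
\end{thmI}

Li proves the two parts separately. For (1), the quotient of $\I$ by an injective
resolution of $kQ_0$ is filtered and expressed as a homotopy colimit, and Krause's
theorem on compact complexes of injectives is applied. For (2), injectivity on
cohomology comes from the graded uniqueness theorem, and surjectivity from a homotopy
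built by recursion on pairs of paths. Earlier, Chen and Yang \cite[Theorem 6.1]{cy}
had identified $\Kac$ with the derived category of $L_k(Q)^{\rm op}$, using Koszul
duality and universal localization; see \cite{ky} for another approach to the compact
objects. For a much larger class of algebras, Chen and Wang \cite{cw1,cw2} obtain an
explicit compact generator and its dg endomorphism algebra from Krause's recollement,
the bar resolution and the singular Yoneda dg category.

None of these tools is needed here. We deduce both parts from one statement,
Theorem \ref{evaluation}: there is an element $z\in\I^0$ such that
\[
\Hom_A(\I,X)\longrightarrow \soc X,\qquad f\longmapsto f(z),
\]
is a quasi-isomorphism for all $X\in\Kac$. To see this, one may suppose that the
differential of $X$ vanishes on $\soc X$. Injectivity and acyclicity then give two
descriptions of $X/\soc X$, and comparing them yields the Cuntz--Krieger relations on
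$\soc X$. As $\soc\I$ is free on $z$, every element of $\soc X^0$ is the image of $z$
under a chain map. The required homotopies come from applying this same fact to a
mapping cone, so that they never have to be computed.

Several ingredients are known. Lemma \ref{modules} is the standard description of
modules over a Leavitt path algebra; see \cite[Theorem 2.4]{ko} and
\cite[Section 4]{cy}. Lemma \ref{basis} is the basis theorem of \cite{aajz}, and
Lemma \ref{minimal} is contained in \cite[Appendix B]{kr}. We include short proofs of
all three. Our functor $F$ is a form of the Koszul functor, and minimal complexes over
radical square zero algebras are studied through quiver representations in
\cite{bd,bl}. Proposition \ref{free} recasts the bimodule structure of
\cite[Section 3]{li}; compare \cite[Section 3]{li2}, where $\I$ is shown to be graded
projective and contractible over the Leavitt path algebra. The simplification lies in
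Proposition \ref{classify} and in the proof of Theorem \ref{evaluation}.

Section \ref{sone} attaches a complex to each graded $L_k(Q)$-module and recognizes
$\I$ as the complex of the regular module. Section \ref{stwo} computes the morphisms
out of $\I$ and proves (1). Section \ref{sthree} proves (2).

\section{The injective Leavitt complex as the complex of a free module}\label{sone}

In this section, we describe the injective Leavitt complex without reference to a
basis.

\subsection{Modules over the Leavitt path algebra and their complexes}

Paths are composed from right to left. A path $p$ has starting vertex $s(p)$,
terminating vertex $t(p)$ and length $l(p)$, and $e_i$ is the trivial path at a vertex
$i$. Put $E=kQ_0$, so that $A=E\oplus kQ_1$ and $\rad A=kQ_1$. The algebra $E$ is
semisimple and commutative, and we identify left and right $E$-modules.

All $A$-modules are left modules, and all differentials have degree one and are
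written $d$. The socle $\soc M$ of an $A$-module $M$ consists of the elements killed by
every arrow. It contains $(\rad A)M$, and so it is nonzero whenever $M$ is. For a
complex $X$, the socles of its components form a subcomplex $\soc X$.

The \emph{Leavitt path algebra} $L=L_k(Q)$ is obtained from $E$ by adjoining elements
$\alpha$ and $\alpha^*$ for $\alpha\in Q_1$, subject to
\begin{gather}
\alpha=e_{t(\alpha)}\alpha e_{s(\alpha)},\qquad
\alpha^*=e_{s(\alpha)}\alpha^* e_{t(\alpha)},\label{vertex}\\
\alpha\beta^*=\delta_{\alpha,\beta}\,e_{t(\alpha)},\qquad
\sum_{s(\alpha)=i}\alpha^*\alpha=e_i\quad(i\in Q_0).\label{ck}
\end{gather}
The last relation is imposed at every vertex, since there are no sinks. The elements
$\alpha^*$ are the \emph{ghost arrows}. The grading is given by $|e_i|=0$,
$|\alpha|=1$ and $|\alpha^*|=-1$. All $L$-modules are right modules. For a right
$E$-module $N$, we have
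$N\otimes_EkQ_1=\bigoplus_{\alpha\in Q_1}Ne_{t(\alpha)}\otimes\alpha$.

\begin{lem}\label{modules}
The $L$-module structures extending a given $E$-module structure on $N$ correspond to
the $E$-linear isomorphisms $\mu\colon N\otimes_EkQ_1\to N$, by
\[
\mu(v\otimes\alpha)=v\alpha,\qquad
\mu^{-1}(v)=\sum_{\alpha\in Q_1}v\alpha^*\otimes\alpha .
\]
An $E$-linear map between $L$-modules is $L$-linear if it commutes with all arrows, or
with all ghost arrows.
\end{lem}

\begin{proof}
Operators on $N$ satisfying \eqref{vertex} amount to two $E$-linear maps, namely
$\mu(v\otimes\alpha)=v\alpha$ and $\nu(v)=\sum_\alpha v\alpha^*\otimes\alpha$. The
relations \eqref{ck} say that $\nu\mu=1$ and $\mu\nu=1$. A map is compatible with $\mu$
if and only if it is compatible with $\mu^{-1}$.
\end{proof}

For a graded $L$-module $N$, define a complex $F(N)$ of $A$-modules by
\begin{gather*}
F(N)^l=N^l\oplus N^{l+1},\qquad d(v,w)=(w,0),\\
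e_i(v,w)=(ve_i,we_i),\qquad \alpha(v,w)=(w\alpha^*,0).
\end{gather*}
The product of any two arrows acts as zero, and $d\alpha=0=\alpha d$, so this is well
defined. We identify $N$ with $N\oplus0\subseteq F(N)$. Then
\begin{equation}\label{key}
\alpha x=(dx)\alpha^*\qquad\text{for all $x\in F(N)$ and $\alpha\in Q_1$.}
\end{equation}

\begin{lem}\label{functor}
Let $N$ and $N'$ be graded $L$-modules.
\begin{enumerate}
\item In $F(N)$ we have $\Img d=\Ker d=\soc F(N)=N$.
\item Every chain map $F(N)\to F(N')$ restricts to an $L$-linear map $N\to N'$, and
every $L$-linear map $N\to N'$ of degree zero arises in this way.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), note that $w\alpha^*=0$ for all $\alpha$ implies
$w=\sum_\alpha w\alpha^*\alpha=0$. For (2), a chain map $f$ sends $N=\Img d$ into $N'$,
and \eqref{key} gives
\[
f((dx)\alpha^*)=f(\alpha x)=\alpha f(x)=(df(x))\alpha^*=f(dx)\alpha^* .
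\]
So its restriction is $L$-linear by Lemma \ref{modules}. Conversely, an $L$-linear map
$g$ of degree zero is the restriction of the chain map $(v,w)\mapsto(g(v),g(w))$.
\end{proof}

\subsection{The injective Leavitt complex}

Choose one \emph{special} arrow starting at each vertex. For a special arrow $\alpha$,
let $S(\alpha)$ be the set of the other arrows starting at $s(\alpha)$. A pair $(p,q)$
of possibly trivial paths is \emph{admissible} if $t(p)=t(q)$ and it is not of the form
$(\gamma p',\gamma q')$ with $\gamma$ special.

The injective $A$-module $I_i=\Hom_k(e_iA,k)$ has a basis consisting of
$e_i^\s\in e_iI_i$ and of the elements $\alpha^\s\in e_{s(\alpha)}I_i$ for the arrows
$\alpha$ with $t(\alpha)=i$. An arrow $\beta$ acts by $\beta e_i^\s=0$ and
$\beta\alpha^\s=\delta_{\alpha,\beta}e_i^\s$. For each admissible pair $(p,q)$, take a
copy $I_{s(q)}\zeta_{(p,q)}$ of $I_{s(q)}$. We abbreviate
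\[
[p,q]=e_{s(q)}^\s\zeta_{(p,q)},\qquad [p]=[p,e_{t(p)}],\qquad z=\sum_{i\in Q_0}[e_i].
\]

\begin{defi}[\cite{li}]
The \emph{injective Leavitt complex} $\I$ has components
$\I^l=\bigoplus I_{s(q)}\zeta_{(p,q)}$, the sum being over the admissible pairs with
$l(q)-l(p)=l$. Its differential is given by $d[p,q]=0$ and, for $t(\alpha)=s(q)$, by
\begin{equation}\label{diff}
d(\alpha^\s\zeta_{(p,q)})=
\begin{cases}
[p']-\sum\limits_{\beta\in S(\alpha)}[\beta p',\beta],
 &\text{if $l(q)=0$, $p=\alpha p'$, $\alpha$ special;}\\
[p,q\alpha],&\text{otherwise.}
\end{cases}
\end{equation}
\end{defi}

Direct sums of injective $A$-modules are injective, because $A$ is noetherian. In
particular, each $\I^l$ is injective.

Let $V$ be the span of all the $[p,q]$, and let $\pi\colon V\to L$ be the linear map
with $\pi[p,q]=p^*q$. Here $e_i^*=e_i$ and $(\beta p)^*=p^*\beta^*$. We have
\begin{equation}\label{pi}
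\pi\bigl(d(\alpha^\s\zeta_{(p,q)})\bigr)=p^*q\alpha .
\end{equation}
This is clear in the second case of \eqref{diff}. In the first case, it is the relation
$e_{s(\alpha)}-\sum_{\beta\in S(\alpha)}\beta^*\beta=\alpha^*\alpha$, multiplied on the
left by $(p')^*$.

The next lemma is \cite[Theorem 1]{aajz}. We prove it by the familiar device of letting
the algebra act on its normal forms.

\begin{lem}\label{basis}
The elements $p^*q$, for $(p,q)$ admissible, form a basis of $L$.
\end{lem}

\begin{proof}
View $V$ as an $E$-module with $[p,q]\in Ve_{s(q)}$. The tensors $[p,q]\otimes\alpha$
with $t(\alpha)=s(q)$ form a basis of $V\otimes_EkQ_1$. Sending them to the right hand
side of \eqref{diff} defines an $E$-linear map $\mu\colon V\otimes_EkQ_1\to V$. The
second case of \eqref{diff} produces each basis vector $[p,r]$ with $l(r)>0$ exactly
once. Modulo these vectors, the first case produces each $[p']$ exactly once, because
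exactly one special arrow starts at $t(p')$. Hence $\mu$ is bijective. By
Lemma \ref{modules} and \eqref{pi}, $V$ is an $L$-module and $\pi$ is $L$-linear. Thus
$\pi(za)=a$ for all $a\in L$.

Summing \eqref{diff} over the arrows starting at $t(p)$ gives
$[p]=\sum_{s(\beta)=t(p)}[\beta p]\beta$. So $[p]\beta^*=[\beta p]$ for each such
$\beta$, and $zp^*=[p]$ by induction. Repeated use of the second case of \eqref{diff}
now gives $zp^*q=[p,q]$ for $(p,q)$ admissible. Therefore $a\mapsto za$ is inverse to
$\pi$.
\end{proof}

\begin{prop}\label{free}
There is an isomorphism $\I\cong F(L)$ of complexes of $A$-modules, given by
\[
[p,q]\longmapsto(p^*q,0),\qquad \alpha^\s\zeta_{(p,q)}\longmapsto(0,p^*q\alpha).
\]
In particular, $\I$ is acyclic.
\end{prop}

\begin{proof}
The elements $p^*q$ form a basis of $L$. So do the elements $p^*q\alpha$ with
$t(\alpha)=s(q)$, by Lemma \ref{modules} for $N=L$. Hence the map is bijective. It
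preserves degrees and is $E$-linear. It commutes with each arrow $\beta$ because
$p^*q\alpha\beta^*=\delta_{\alpha,\beta}\,p^*q$, and with $d$ by \eqref{pi}.
\end{proof}

From now on we identify $\I$ with $F(L)$. Then $z=(1,0)$ and $\soc\I=zL$.

\begin{exm}
Let $Q$ have one vertex and two loops $\alpha$ and $\beta$, with $\alpha$ special. Then
$L=k\langle\alpha,\beta,\alpha^*,\beta^*\rangle$ modulo the relations which make the
row $(\alpha^*\ \beta^*)$ inverse to the column $\binom{\alpha}{\beta}$. The formula
$d(\alpha^\s\zeta_{(\alpha,e)})=[e,e]-[\beta,\beta]$ in $\I$ becomes
$d(0,\alpha^*\alpha)=(1-\beta^*\beta,0)$ in $F(L)$.
\end{exm}

\section{The injective Leavitt complex as a representing object}\label{stwo}

In this section, we show that $\I$ represents the functor $X\mapsto H^0(\soc X)$ on
$\Kac$, and conclude that it is a compact generator.

\subsection{Minimal acyclic complexes}

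Call a complex $X$ \emph{minimal} if its components are injective $A$-modules and
$d(\soc X)=0$. For example, $\I$ is minimal.

\begin{lem}\label{minimal}
Every complex $X$ of injective $A$-modules is homotopy equivalent to a minimal complex.
\end{lem}

\begin{proof}
Write $\soc X^l=(\Ker d\cap\soc X^l)\oplus W^l$ as $A$-modules, and let
$U^l\subseteq X^l$ be an injective hull of $W^l$. Consider the contractible complex $C$
with $C^l=U^l\oplus U^{l-1}$ and $d(x,y)=(0,x)$, and the chain map $C\to X$ sending
$(x,y)$ to $x+dy$. This map is injective on $\soc C^l=W^l\oplus W^{l-1}$: there
$x+dy=0$ implies $dx=0$, so $x=0$, and then $y=0$. It is therefore injective, and it
splits in each degree because $C^l$ is an injective module.

It follows that $X\to X/C$ is a homotopy equivalence, that $X/C$ has injective
components, and that $\soc X$ maps onto $\soc(X/C)$. Since
$d(\soc X^l)=dW^l\subseteq C^{l+1}$, the complex $X/C$ is minimal.
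\end{proof}

\begin{prop}\label{classify}
Let $X$ be a minimal acyclic complex. Then $N=\soc X$ has the structure of a graded
$L$-module such that $X\cong F(N)$.
\end{prop}

\begin{proof}
For $x\in X$ and an arrow $\alpha$, we have $\alpha x\in N$, and so
$\alpha\,dx=d(\alpha x)=0$. Thus $\Img d\subseteq N\subseteq\Ker d$, and both inclusions
are equalities by acyclicity. Consider the $E$-linear maps
\[
N\longleftarrow X/N\longrightarrow N\otimes_EkQ_1
\]
induced by $x\mapsto dx$ and by $x\mapsto\sum_\alpha\alpha x\otimes\alpha$. We have just
seen that the first is bijective. The second is injective by the definition of the
socle. It is also surjective: elements $v_\alpha\in e_{t(\alpha)}N^l$ define an
$A$-linear map $\rad A\to X^l$, $\alpha\mapsto v_\alpha$, which extends to $A$ since
$X^l$ is injective, and the image $x$ of $1$ satisfies $\alpha x=v_\alpha$ for all
$\alpha$.

By Lemma \ref{modules}, $N$ is an $L$-module with $(dx)\alpha^*=\alpha x$. It is graded,
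since the resulting isomorphism $\mu$ maps $N^l\otimes_EkQ_1$ onto $N^{l+1}$. As $E$ is
semisimple, the surjections $d\colon X^l\to N^{l+1}$ have $E$-linear sections $\sigma$.
The $E$-linear bijection $F(N)\to X$, $(v,w)\mapsto v+\sigma w$, is an isomorphism of
complexes of $A$-modules, because $d(v+\sigma w)=w$ and $\alpha(v+\sigma w)=w\alpha^*$.
\end{proof}

\subsection{Evaluation and compact generation}

For complexes $X$ and $Y$, the complex $\Hom_A(X,Y)$ consists in degree $n$ of the
$A$-linear maps $f$ of degree $n$, with differential $f\mapsto df-(-1)^nfd$. Its $n$-th
cohomology is the space $\Hom_{\K}(X,Y[n])$ of homotopy classes of chain maps. Since
$z\in\soc\I^0$ and $dz=0$, evaluation at $z$ is a chain map from $\Hom_A(\I,X)$ to
$\soc X$, natural in $X$.

\begin{thm}\label{evaluation}
For every acyclic complex $X$ of injective $A$-modules, the map
\[
\mathrm{ev}\colon\Hom_A(\I,X)\longrightarrow\soc X,\qquad f\longmapsto f(z),
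\]
is a quasi-isomorphism.
\end{thm}

\begin{proof}
Both sides preserve homotopy equivalences and commute with shifts. By
Lemma \ref{minimal}, it suffices to show that $\Hom_{\K}(\I,X)\to\soc X^0$ is bijective
when $X$ is minimal and acyclic. The $L$-module $\soc\I$ is free on $z$. So
Proposition \ref{classify} and Lemma \ref{functor}(2) give the following, for
\emph{every} minimal acyclic complex $Y$.
\begin{enumerate}
\item[(a)] Each element of $\soc Y^0$ is the image of $z$ under a chain map $\I\to Y$.
\item[(b)] A chain map $\I\to Y$ which kills $z$ kills $\soc\I$.
\end{enumerate}

Surjectivity is (a) for $Y=X$. For injectivity, let $f\colon\I\to X$ be a chain map with
$f(z)=0$. By (b), $f$ kills $\soc\I$. Form the shifted mapping cone $Y$ of $f$:
\[
Y^l=\I^l\oplus X^{l-1},\qquad d(x,y)=(dx,\,f(x)-dy).
\]
It is acyclic, because $\I$ and $X$ are. It is minimal, because $\I$ and $X$ are and
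$f(\soc\I)=0$. By (a), there is a chain map $(u,h)\colon\I\to Y$ sending $z$ to $(z,0)$.
Its components satisfy
\[
du=ud,\qquad fu=dh+hd,\qquad u(z)=z.
\]
By (b), the chain map $1-u\colon\I\to\I$ kills $\soc\I=\Img d$. Hence
$d(1-u)=(1-u)d=0$, and the image of $1-u$ lies in $\Ker d=\soc\I$. Therefore
$f(1-u)=0$, and $f=fu=dh+hd$ is null-homotopic.
\end{proof}

An object $G$ of a triangulated category with coproducts is a \emph{compact generator}
if $\Hom(G,-)$ preserves coproducts, and if $\Hom(G,X[n])=0$ for all $n\in\Z$ implies
$X=0$. Coproducts in $\Kac$ are the degreewise direct sums.

\begin{thm}\label{generator}
The complex $\I$ is a compact generator of $\Kac$.
\end{thm}

\begin{proof}
By Proposition \ref{free}, $\I$ belongs to $\Kac$. Theorem \ref{evaluation} gives natural
isomorphisms $\Hom_{\K}(\I,X[n])\cong H^n(\soc X)$. Socles and cohomology commute with
direct sums, so $\I$ is compact. Suppose that these groups vanish for all $n$. By
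Lemma \ref{minimal} we may take $X$ minimal. Then $\soc X^n=H^n(\soc X)=0$ for all $n$,
and hence $X=0$.
\end{proof}

\section{The differential graded endomorphism algebra}\label{sthree}

In this section, we apply Theorem \ref{evaluation} to $X=\I$. The complex
$\End_A(\I)=\Hom_A(\I,\I)$ is a dg algebra under composition.

The algebra $L$ acts on $\I=F(L)$ by left multiplication, $a(v,w)=(av,aw)$. This action
commutes with $d$ and with the action of $A$, the latter being defined by right
multiplications. To insert the signs required in $\End_A(\I)$, let $\tau$ be the
involution of $\I$ which is $(-1)^{l(l+1)/2}$ on $\I^l$, and put
$\lambda(a)=\tau a\tau$. Explicitly,
\begin{equation}\label{lambda}
\lambda(a)(x)=(-1)^{nl+n(n+1)/2}\,ax\qquad(a\in L^n,\ x\in\I^l).
\end{equation}

\begin{thm}\label{endo}
The map $\lambda\colon L_k(Q)\to\End_A(\I)$ is a quasi-isomorphism of dg algebras.
\end{thm}

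\begin{proof}
Since $\tau^2=1$, the map $\lambda$ is a homomorphism of graded algebras. By
\eqref{lambda} we have $d\lambda(a)=(-1)^n\lambda(a)d$ for $a\in L^n$, so it is a
homomorphism of dg algebras. The composite
\[
L\xrightarrow{\ \lambda\ }\End_A(\I)\xrightarrow{\ \mathrm{ev}\ }\soc\I=L
\]
is multiplication by $(-1)^{n(n+1)/2}$ in degree $n$, and is thus an isomorphism. As
$\mathrm{ev}$ is a quasi-isomorphism by Theorem \ref{evaluation}, so is $\lambda$.
\end{proof}

This completes the proof of Theorem I.

\begin{rmk}
The bimodule form of the result, \cite[Theorem 4.2]{li}, follows as well. Put
$B=L^{\rm op}$. The rule $x\cdot a=ax$ makes $\I$ a dg $A$-$B$-bimodule. This is the
structure of \cite[Section 3]{li}, whose defining formulas are the expansions of
$e_jp^*q$, $\alpha p^*q$ and $\alpha^*p^*q$ in the basis of Lemma \ref{basis}. The
canonical homomorphism from $B$ to the opposite dg algebra of $\End_A(\I)$ sends
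$a\in B^n$ to the map $x\mapsto(-1)^{n|x|}x\cdot a$, which is
$(-1)^{n(n+1)/2}\lambda(a)$ by \eqref{lambda}. By Theorem \ref{endo} this homomorphism
is a quasi-isomorphism; that is, $\I$ is right quasi-balanced in the sense of \cite{cy}.
\end{rmk}

\end{document}
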